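\documentclass[preprint,12pt]{elsarticle}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{times}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{Example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}

\begin{document}

\begin{frontmatter}

\title{Extending right orders and validity in partially commutative lattice-ordered groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A criterion is given for a finite configuration of points to occur in an order-preserving action of the fundamental group of a graph of groups. It yields algorithms that decide whether a finite subset of a group extends to the positive cone of a right order, for all surface groups, limit groups, and fundamental groups of finite graphs of finitely generated free abelian groups. The lattice-ordered groups ($\ell$-groups) with the same presentations therefore have a decidable word problem. For right-angled Artin groups, the extension problem is shown to be decidable if and only if the defining graph is chordal. Equivalently, the $\ell$-group generated by the vertices of a finite graph, subject only to the commutation of adjacent vertices, has a decidable word problem if and only if the graph is chordal.
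\end{abstract}

\end{frontmatter}

\section{Introduction}\label{s:introduction}

This paper has two aims. The first is to extend the decidability of the word problem for free lattice-ordered groups ($\ell$-groups), and of the corresponding problem for right orders on free groups, to a large class of finitely presented groups. The second is to determine exactly when decidability survives if some pairs of generators are required to commute. Our tools are a gluing theorem for actions on totally ordered sets, a lemma on integer points in polyhedra with real coefficients, and two explicit families of right orders.

Recall that an $\ell$-group is a group with a lattice order that is invariant under multiplication on both sides. A right order of a group $G$ is a total order that is invariant under right multiplication. We identify it with its positive cone, a subsemigroup $P$ such that $G$ is the disjoint union of $P$, $P^{-1}$, and $\{e\}$. The \emph{extension problem} for a finitely generated group asks whether a finite subset, given by words in the generators, is contained in some right order. Colacito and Metcalfe proved the following correspondence, first for free groups and then for every right-orderable group $G=\langle X\mid R\rangle$ \cite[Theorems~2 and~3]{CM19}:

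\begin{itemize}
\item[$(\dagger)$] The elements of $G$ represented by group terms $t_1,\dots,t_n$ lie in no common right order if and only if $e\le t_1\lor\dots\lor t_n$ holds in the $\ell$-group with presentation $\langle X\mid R\rangle$.
\end{itemize}

\noindent
Every $\ell$-group equation reduces effectively to finitely many inequations of this form. So the extension problem for $G$ is decidable if and only if that $\ell$-group has a decidable word problem.

For free groups, decidability is due to Holland and McCleary~\cite{HM79} on the side of $\ell$-groups and to Clay and Smith~\cite{CS09} on the side of right orders. New proofs were given in~\cite{CM19}, and Metcalfe and Santschi showed that the problem is NP-complete in rank at least two~\cite{MS24}. Bodart, Ciobanu, and Metcalfe obtained decidability for finitely generated torsion-free nilpotent groups and certain groups of affine maps, using the fact that in these groups every subsemigroup omitting $e$ extends to a right order~\cite{BCM24}. In the other direction, Glass and Gurevich constructed a finitely presented $\ell$-group with an undecidable word problem~\cite{GG83}. Bludov and Glass constructed a finitely presented group with a two-sided order and an undecidable word problem~\cite{BG12}; its extension problem is undecidable already for singletons.

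We prove that the extension problem is decidable for the fundamental group of any finite graph of finitely generated free abelian groups, and for every group obtained from these by repeatedly forming amalgamated products and HNN-extensions over cyclic subgroups (Theorem~\ref{t:decidable}). This includes surface groups and all limit groups. The proof rests on a criterion that reduces the problem to the vertex groups (Theorem~\ref{t:gluing}). The idea of building an action of an amalgam from compatible actions of its factors comes from the work of Bludov and Glass on right orderability~\cite{BG09}, which Chiswell extended to graphs of groups~\cite{Chi11}. What is needed here in addition is a finite certificate for the infinitely many compatibility conditions.

The last section concerns partial commutation. For a finite simple graph $\Gamma$, take the vertices as generators and impose $xy=yx$ for adjacent $x,y$. This presentation defines the right-angled Artin group $A(\Gamma)$ and an $\ell$-group $L(\Gamma)$; if $\Gamma$ has no edges, they are the free group and the free $\ell$-group. Our main result is that \emph{the extension problem for $A(\Gamma)$ and the word problem for $L(\Gamma)$ are decidable if and only if $\Gamma$ is chordal}, that is, has no induced cycle of length at least four (Theorem~\ref{t:main}).

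We note that chordality also marks the boundary for the subgroup membership problem in $A(\Gamma)$. Decidability for chordal graphs is due to Kapovich, Weidmann, and Myasnikov~\cite{KWM05}, and undecidability to Mihailova~\cite{Mih58} for the square and to Kazachkov~\cite{Kaz26} for longer cycles. Submonoid membership, by contrast, is undecidable already for the path with four vertices~\cite{LS08}. These results do not by themselves provide any right orders. Our argument for the square applies Mihailova's construction to the group of~\cite{BG12}. The argument for longer cycles starts from counter machines, encoded arithmetically in the manner of Minsky~\cite{Min67} and Conway~\cite{Con72}.

\section{A gluing condition for actions on chains}\label{s:gluing}

Let $G$ be a group. A \emph{$G$-chain} is a totally ordered set on which $G$ acts from the right by order-preserving bijections, and a \emph{$G$-embedding} is a strictly increasing equivariant map. Products of chains are ordered lexicographically, with the first coordinate dominant. We begin with some standard facts.

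\begin{Lemma}\label{l:basic}
Let $G$ be a right-orderable group.
\begin{itemize}
\item[\rm (a)] If $o$ is a point of a $G$-chain and $P$ is a right order of its stabilizer, then $\{g\in G\mid o<og\}\cup P$ is a right order of $G$.
\item[\rm (b)] $S\subseteq G$ extends to a right order if and only if some $G$-chain has a point $o$ with $o<os$ for all $s\in S$.
\item[\rm (c)] Let $H$ be a retract of a normal subgroup $N$ such that $G/N$ is right-orderable. Then $S\subseteq H$ extends to a right order of $H$ if and only if it extends to a right order of $G$.
\end{itemize}
\end{Lemma}
\begin{proof}
If $o\le og$ and $o\le oh$, then $o\le oh\le ogh$, with equality throughout only if $g$ and $h$ fix $o$. Also, $og<o$ if and only if $o<og^{-1}$. This gives (a) and one direction of (b). For the other direction, let $G$ act on itself and take $o=e$. In (c), right orders of $G$ restrict to $H$. Conversely, a right order of $H$ containing $S$ makes $H$ an $N$-chain via the retraction. So $S$ extends to a right order of $N$ by (b), and we apply (a) to the $G$-chain $G/N$.
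\end{proof}

A \emph{system} over $G$ is a finite set of conditions $pg=q$ and $p<q$, where $p,q$ are variables and $g\in G$. It is \emph{solvable} if it is satisfied by points of some $G$-chain. Conditions such as $p<qg$ are expressed using auxiliary variables. By Lemma~\ref{l:basic}(b), a finite subset $S$ of a right-orderable group extends to a right order if and only if $\{p<ps\mid s\in S\}$ is solvable.

Now consider a finite connected graph of groups (see~\cite{Ser80}). It has a group $G_v$ for each vertex $v$, and a group $C_\epsilon$ with monomorphisms $\alpha_\epsilon\colon C_\epsilon\to G_v$ and $\omega_\epsilon\colon C_\epsilon\to G_w$ for each edge $\epsilon$ from $v$ to $w$. Its fundamental group $G$ is generated by the groups $G_v$ and letters $t_\epsilon$, subject to $\alpha_\epsilon(c)t_\epsilon=t_\epsilon\omega_\epsilon(c)$ for $c\in C_\epsilon$, and to $t_\epsilon=e$ for the edges of a fixed spanning tree.

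A \emph{local system} consists of systems $\Sigma_v$ over $G_v$, in pairwise disjoint finite sets of variables $U_v$, and a set of \emph{links} $L_\epsilon\subseteq U_v\times U_w$ for each edge $\epsilon$ from $v$ to $w$. We regard it as a system over $G$ by reading $(p,p')\in L_\epsilon$ as $pt_\epsilon=p'$.

Every system over $G$ can be effectively replaced by a local system without affecting solvability. First add variables so that in each equation $pg=q$, the element $g$ lies in a vertex group or is some $t_\epsilon$. Then replace each variable $p$ by copies $p_v$, linked along the edges of the spanning tree. Finally, place each condition in a suitable $\Sigma_v$ or $L_\epsilon$.

Call a subgroup $C$ of a group $H$ \emph{ample} if every $C$-chain has a $C$-embedding into some $H$-chain.

\begin{Theorem}\label{t:gluing}
Suppose that all the subgroups $\alpha_\epsilon(C_\epsilon)$ and $\omega_\epsilon(C_\epsilon)$ are ample in the corresponding vertex groups.
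\begin{itemize}
\item[\rm (a)] A local system is solvable over $G$ if and only if the systems $\Sigma_v$ have solutions in $G_v$-chains such that, for every edge $\epsilon$, all $(p,p'),(q,q')\in L_\epsilon$, and all $c\in C_\epsilon$,
\begin{equation}\label{e:compatible}
p\,\alpha_\epsilon(c)\le q\iff p'\omega_\epsilon(c)\le q'.
\end{equation}
\item[\rm (b)] If every $G_v$ is right-orderable, then so is $G$.
\end{itemize}
\end{Theorem}

For the proof we need a way of inserting points into a chain. Let $\Omega$ and $\Phi$ be $H$-chains, and let $D(\Omega)$ be the $H$-chain of all down-sets of $\Omega$, ordered by inclusion. We write $\Omega[\Phi]$ for the disjoint union of $\Omega$ and $D(\Omega)\times\Phi$, where $x\in\Omega$ lies below $(J,y)$ if $x\in J$ and above it otherwise. With the diagonal action on $D(\Omega)\times\Phi$, this is an $H$-chain containing $\Omega$.

\begin{Lemma}\label{l:extend}
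Let $C$ be ample in $H$, let $\Omega$ be an $H$-chain, and let $\Delta$ be an invariant subset of a $C$-chain $\Lambda$. Every $C$-embedding $f\colon\Delta\to\Omega$ extends to a $C$-embedding of $\Lambda$ into an $H$-chain containing $\Omega$.
\end{Lemma}
\begin{proof}
Choose a $C$-embedding $j$ of $\Lambda$ into an $H$-chain $\Phi$. For $x\in\Lambda\setminus\Delta$, let $J_x$ be the down-set of $\Omega$ generated by $\{f(y)\mid y\in\Delta,\ y<x\}$, and put $f(x)=(J_x,j(x))\in\Omega[\Phi]$. The extended map is equivariant. It is strictly increasing on $\Lambda\setminus\Delta$, since $x<x'$ implies $J_x\subseteq J_{x'}$ and $j(x)<j(x')$. Finally, for $y\in\Delta$ and $x\notin\Delta$, we have $f(y)\in J_x$ if and only if $y<x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:gluing}]
Suppose that we are given $G_v$-chains $\Omega_v$ and, for each edge $\epsilon$ from $v$ to $w$, an isomorphism of $C_\epsilon$-chains $f_\epsilon$ from an $\alpha_\epsilon(C_\epsilon)$-invariant subset of $\Omega_v$ onto an $\omega_\epsilon(C_\epsilon)$-invariant subset of $\Omega_w$. By Lemma~\ref{l:extend}, we can extend $f_\epsilon$ to all of the present $\Omega_v$ at the cost of enlarging $\Omega_w$; this applies also if $v=w$. The same holds for $f_\epsilon^{-1}$. Perform these steps in turn, treating each edge infinitely often in both directions, and take unions. Every $f_\epsilon$ is then a bijection between the enlarged chains. Identify these chains along the spanning tree and let $t_\epsilon$ act as $f_\epsilon$. The defining relations of $G$ hold, so we obtain a $G$-chain containing each of the original $G_v$-chains $\Omega_v$.

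In (a), condition~\eqref{e:compatible} is necessary because $t_\epsilon$ preserves the order. If it holds, then the assignment $p\,\alpha_\epsilon(c)\mapsto p'\omega_\epsilon(c)$, for $(p,p')\in L_\epsilon$ and $c\in C_\epsilon$, is a well-defined isomorphism $f_\epsilon$ as above, and the construction gives a solution over $G$.

For (b), start with $\Omega_v=G_v$ and empty maps $f_\epsilon$. The kernel of the resulting action meets every conjugate of every vertex group trivially. It therefore acts freely on the Bass--Serre tree and is free. The quotient acts faithfully on a chain. Both groups are right-orderable, and hence so is $G$.
\end{proof}

It remains to find ample subgroups. We use the following consequence of H\"older's theorem.

\begin{Lemma}\label{l:holder}
Let $A$ be a finitely generated abelian group, let $p$ be a point of an $A$-chain that is not fixed by $A$, and let $\Delta$ be the convex hull of $pA$. There exist a non-zero homomorphism $\varphi\colon A\to\R$ and a non-decreasing map $h\colon\Delta\to\R$ such that $h(qg)=h(q)+\varphi(g)$ for all $q\in\Delta$ and $g\in A$.
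\end{Lemma}
\begin{proof}
The order of $pA$ makes the quotient of $A$ by the stabilizer of $p$ a non-trivial ordered abelian group. Being finitely generated, this group has a largest proper convex subgroup, and the quotient by that subgroup embeds into $\R$ by H\"older's theorem. So there is a non-zero $\varphi$ such that $pg\le pg'$ implies $\varphi(g)\le\varphi(g')$. Put $h(q)=\sup\{\varphi(g)\mid pg\le q\}$, which is finite for $q\in\Delta$.
\end{proof}

\begin{Lemma}\label{l:ample}
A subgroup $C$ of a group $H$ is ample in each of the following cases:
\begin{itemize}
\item[\rm (a)] $H$ is right-orderable and $C$ is cyclic;
\item[\rm (b)] $H$ is a finitely generated free abelian group.
\end{itemize}
\end{Lemma}
\begin{proof}
Every $C$-chain is the ordered sum of the convex hulls of its orbits, and these can be embedded separately. A single point causes no difficulty, so it suffices to consider the convex hull $\Delta$ of an orbit $pC\neq\{p\}$.

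For (a), choose a generator $c$ of $C$ with $p<pc$ and a right order of $H$ containing $c$. Each point of $\Delta$ is uniquely of the form $qc^k$ with $q\in[p,pc)$ and $k\in\Z$. The map $qc^k\mapsto(c^k,q)$ embeds $\Delta$ into $H\times[p,pc)$, where $H$ acts on the first coordinate.

For (b), the inclusion $C\to C\otimes\Q$ extends to a homomorphism $H\to C\otimes\Q$. It therefore suffices to embed every $C$-chain into a $(C\otimes\Q)$-chain, which we do by induction on the rank of $C$. Rank zero is trivial. Otherwise, take $\varphi$ and $h$ as in Lemma~\ref{l:holder}, and write $C=C_0\oplus C_1$ with $C_0=\ker\varphi$. Let $\Delta_0$ be the preimage under $h$ of a set of representatives for $\R/\varphi(C)$. Then $\Delta_0$ is a $C_0$-chain, and each point of $\Delta$ is uniquely of the form $qg$ with $q\in\Delta_0$ and $g\in C_1$. By induction, there is a $C_0$-embedding $j$ of $\Delta_0$ into a $(C_0\otimes\Q)$-chain $\Phi$.

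Let $C\otimes\Q$ act on $\R\times\Phi$, on the first coordinate by translations via $\varphi$ and on the second via the projection onto $C_0\otimes\Q$. The map $qg\mapsto(h(qg),j(q))$ is equivariant. It is strictly increasing, since $h$ is non-decreasing and $h(qg)=h(q'g')$ forces $g=g'$.
\end{proof}

\begin{Example}\label{ex:sol}
Take one vertex group $\Z^2$ and one loop, with $\alpha$ the identity and $\omega$ given by $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$, and let $a\in\Z^2$ be non-zero. By Theorem~\ref{t:gluing}, the system $\{pt=p,\ p<pa\}$ is solvable: let $\Z^2$ act on $\R$ by translations through a linear form that is an eigenvector of the dual of $\omega$ and is positive on $a$. In any solution, the order that $p$ induces on $\Z^2$ is $\omega$-invariant and so has irrational slope. An algorithm based on Theorem~\ref{t:gluing} therefore cannot be confined to rational data.
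\end{Example}

\section{Right orders on graphs of groups and the word problem for $\ell$-groups}\label{s:decidable}

In this section, we turn Theorem~\ref{t:gluing} into an algorithm. Call a group \emph{tame} if it is finitely presented and right-orderable, and it is decidable whether a system over it is solvable. A tame group has a decidable extension problem, by Lemma~\ref{l:basic}(b).

\begin{Theorem}\label{t:decidable}
The fundamental group $G$ of a finite connected graph of groups is tame in each of the following cases:
\begin{itemize}
\item[\rm (a)] the vertex groups are tame and the edge groups are trivial or infinite cyclic;
\item[\rm (b)] the vertex groups are finitely generated free abelian groups.
\end{itemize}
In case {\rm (b)}, the graph of groups may be taken as part of the input.
\end{Theorem}

In both cases, $G$ is finitely presented and Theorem~\ref{t:gluing} applies by Lemma~\ref{l:ample}. In particular, $G$ is right-orderable. The $G$-chains are the models of a single first-order sentence, with function symbols for the generators and their inverses, and solvability of a system is the consistency of an existential sentence with it. By the completeness theorem, the unsolvable systems are recursively enumerable. \emph{It therefore suffices to enumerate the solvable local systems.}

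\begin{proof}[Proof of Theorem~\ref{t:decidable}(a)]
For variables $p,q$ and a group element $c$, a \emph{test} for $(p,q,c)$ is one of the following systems:
\begin{itemize}
\item[(i)] $p=q$ and $pc=p$;
\item[(ii)] $rc=r$ and one of $p<r<q$ and $q<r<p$, where $r$ is a new variable;
\item[(iii)] $q<pc^{l}$ and one of $pc^k<q$ and $pc^k=q$, where $k,l\in\Z$ and $|k-l|=1$.
\end{itemize}
The sequence $(pc^k)_{k\in\Z}$ is monotone, so each test determines the set $I=\{k\in\Z\mid pc^k\le q\}$.

Conversely, let $p,q$ be points of a $G$-chain $\Omega$ and let $c\in G$. We claim that some test holds in $\Omega[\Phi]$, where $\Phi$ is a single point. If $I$ is neither $\emptyset$ nor $\Z$, then a test of type (iii) holds. If $I=\emptyset$, then a test of type (ii) holds, with $r$ given by the down-set $\{x\mid x<pc^k\text{ for all }k\}$. If $I=\Z$ and $pc^k=q$ for some $k$, then (i) holds. Otherwise, $pc^k<q$ for all $k$, and a test of type (ii) holds, with $r$ given by $\{x\mid x\le pc^k\text{ for some }k\}$.

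Now consider a local system, and fix a generator $c_\epsilon$ of each $C_\epsilon$. For each edge $\epsilon$ from $v$ to $w$ and each ordered pair of links $(p,p'),(q,q')\in L_\epsilon$, choose a test. Add it to $\Sigma_v$ for $(p,q,\alpha_\epsilon(c_\epsilon))$, and add the same test, with its own new variables, to $\Sigma_w$ for $(p',q',\omega_\epsilon(c_\epsilon))$. If all the enlarged systems are solvable over their vertex groups, then their solutions satisfy~\eqref{e:compatible}, so the local system is solvable. If the local system has a solution in a $G$-chain $\Omega$, then the claim provides tests that hold in $\Omega[\Phi]$ at the initial vertex of each edge, and $t_\epsilon$ carries them to the terminal vertex. So for some choice of tests, all the enlarged systems are solvable. We can list all choices and check each one using the algorithms for the vertex groups.
\end{proof}

For part (b), we describe actions by real parameters, as Example~\ref{ex:sol} suggests. Free abelian groups will be written additively. For points $p,q$ of a $\Z^n$-chain and $g\in\Z^n$, let $\sigma_{pq}(g)$ be $-1$, $0$, or $1$ according as $pg<q$, $pg=q$, or $pg>q$.

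\begin{Lemma}\label{l:lex}
There are affine functions $\lambda_0,\dots,\lambda_n\colon\Z^n\to\R$ such that $\sigma_{pq}(g)$ is the sign of the first non-zero term of $\lambda_0(g),\dots,\lambda_n(g)$, and is $0$ if there is no such term.
\end{Lemma}
\begin{proof}
We use induction on $n$. If $p$ is fixed by $\Z^n$, or $q$ lies outside the convex hull of its orbit, then $\sigma_{pq}$ is constant and the claim is clear. Otherwise, apply Lemma~\ref{l:holder} and put $\lambda_0(g)=h(pg)-h(q)=\varphi(g)+h(p)-h(q)$. Whenever $\lambda_0(g)\ne0$, its sign is $\sigma_{pq}(g)$. The zero set of $\lambda_0$ is empty or a coset $g_0+\ker\varphi$. In the latter case, apply the induction hypothesis to the points $pg_0,q$ and the group $\ker\varphi$, and extend the resulting affine functions from this coset to $\Z^n$. Unused $\lambda_i$ are set to zero.
\end{proof}

\begin{Lemma}\label{l:re}
Consider the sentences
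\[
\exists\xi\in\R^N\ \forall z\in\Z^k\ \Theta(\xi,z),
\]
where $\Theta$ is a Boolean combination of inequalities $\sum_{j=1}^N\xi_j\nu_j(z)>0$ and the $\nu_j$ are affine functions with rational coefficients. The set of true sentences of this form is recursively enumerable.
\end{Lemma}
\begin{proof}
Call $\xi$ \emph{independent} if its coordinates are linearly independent over $\Q$. Every real vector is the image of an independent vector under a rational matrix. So a sentence is true if and only if, after some rational linear substitution for $\xi$, it has an independent witness. It therefore suffices to enumerate the sentences that have an independent witness.

Write $\neg\Theta$ as a disjunction of conjunctions of strict inequalities and equations. Replace each equation $\sum_j\xi_j\nu_j(z)=0$ by $\nu_1(z)=\dots=\nu_N(z)=0$, and let $Z(\xi)$ be the set of all $z\in\R^k$ satisfying the resulting formula. An independent $\xi$ is a witness if and only if $Z(\xi)\cap\Z^k=\emptyset$. Call $Y\subseteq\R^k$ a \emph{certificate} if $Y\cap\Z^k=\emptyset$ and $Y$ is defined by a Boolean combination of affine inequalities with rational coefficients. The certificates can be listed, since Presburger arithmetic is decidable.

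\medskip\noindent
{\bf Claim 1.} If $Z(\xi)\cap\Z^k=\emptyset$, then $Z(\xi)$ is contained in a certificate.

\medskip\noindent
\emph{Proof.} Khinchine's flatness theorem states that a compact convex subset of $\R^d$ with non-empty interior and no integer points has width at most $W_d$ with respect to some non-zero integer linear form, where $W_d$ depends only on $d$ (see~\cite[Chapter~VII]{Bar02}). Hence some non-zero integer linear form is bounded on any given non-empty open convex set without integer points. Indeed, such a set is an increasing union of compact convex sets containing a fixed ball. Only finitely many integer forms give that ball width at most $W_d$, so one of them serves for all these compact sets.

The set $Z(\xi)$ is a finite union of sets $O\cap L$, where $O$ is open and convex and $L$ is a rational affine subspace. Finite unions of certificates are certificates, so it suffices to treat one such set, by induction on $\dim L$. If $O\cap L$ is empty or $L$ has no integer points, then $\emptyset$ or $L$ is a suitable certificate. Otherwise, $\dim L\ge1$ and $L\cap\Z^k$ is a translate of a lattice of rank $\dim L$. By the previous paragraph, there is a non-constant rational affine function $\nu$ on $L$ that is integer-valued on $L\cap\Z^k$ and bounded on $O\cap L$. So $O\cap L$ is covered by finitely many sets
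\[
\{z\in L\mid i<\nu(z)<i+1\}\quad\text{and}\quad O\cap\{z\in L\mid\nu(z)=i\}\qquad(i\in\Z).
\]
The former are certificates, and the induction hypothesis applies to the latter.\qed

\medskip
For a certificate $Y$, the set $X=\{\xi\mid Z(\xi)\subseteq Y\}$ is defined by a parameter-free formula over the ordered field $\R$ that can be computed from $\Theta$ and $Y$. By Claim~1, there is an independent witness if and only if one of these sets contains an independent point. The next claim therefore completes the proof.

\medskip\noindent
{\bf Claim 2.} The parameter-free formulas defining a set $X\subseteq\R^N$ that contains an independent point are recursively enumerable.

\medskip\noindent
\emph{Proof.} List all tuples $(F,D,R_1,\dots,R_N)$, in variables $x=(x_1,\dots,x_d)$ and $y$ with $d\ge0$, such that $F\in\Q[x,y]$ is irreducible and has positive degree in $y$, the polynomial $D\in\Q[x]$ is non-zero, and $R_1,\dots,R_N\in\Q[x,y]$ are linearly independent over $\Q$ and have smaller degree in $y$ than $F$. These conditions are decidable. For each tuple, use Tarski's decision procedure to check whether
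\[
B=\Bigl\{x\in\R^d\Bigm| D(x)\ne0,\ \exists y\,\Bigl(F(x,y)=0\text{ and }\bigl(R_j(x,y)/D(x)\bigr)_{j}\in X\Bigr)\Bigr\}
\]
has non-empty interior.

If so, then $B$ contains a point $x$ with algebraically independent coordinates. For a corresponding $y$, Gauss's lemma shows that $F(x,\cdot)$ is, up to a scalar, the minimal polynomial of $y$ over $\Q(x)$. No non-trivial rational combination of the $R_j$ can then vanish at $(x,y)$, so the resulting point of $X$ is independent.

Conversely, let $\xi\in X$ be independent. Write $\Q(\xi)=\Q(x,y)$, with $x$ a transcendence basis and $y$ a primitive element over $\Q(x)$. Clearing denominators in the minimal polynomial of $y$ and in the expressions for the $\xi_j$ gives a tuple on our list with $x\in B$. By quantifier elimination, membership in $B$ depends only on the signs of finitely many non-zero rational polynomials. None of them vanishes at $x$, so $x$ is an interior point of $B$.
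\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:decidable}(b)]
Let $U$ be a finite set. A family of functions $\sigma_{pq}\colon\Z^n\to\{-1,0,1\}$, for $p,q\in U$, arises from points of a $\Z^n$-chain if and only if, for all $p,q,r\in U$ and $g,h\in\Z^n$,
\begin{equation}\label{e:axioms}
\begin{gathered}
\sigma_{qp}(-g)=-\sigma_{pq}(g),\\
\sigma_{pq}(g)\le0\ \text{ and }\ \sigma_{qr}(h)\le0\ \Longrightarrow\ \sigma_{pr}(g+h)\le0.
\end{gathered}
\end{equation}
Necessity is clear. For sufficiency, put $(p,g)\preceq(q,h)$ if $\sigma_{pq}(g-h)\le0$. This is an invariant total preorder on $U\times\Z^n$, and its quotient is the required chain.

By Theorem~\ref{t:gluing}, a local system is thus solvable if and only if there are functions $\sigma_{pq}$ on $G_v$, for all $v$ and $p,q\in U_v$, that satisfy~\eqref{e:axioms} and the following conditions: $\sigma_{pq}(g)=0$ for each $pg=q$ in $\Sigma_v$; $\sigma_{pq}(0)=-1$ for each $p<q$ in $\Sigma_v$; and
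\[
\sigma_{pq}(\alpha_\epsilon(c))\le0\iff\sigma_{p'q'}(\omega_\epsilon(c))\le0
\]
for all $(p,p'),(q,q')\in L_\epsilon$ and $c\in C_\epsilon$. By Lemma~\ref{l:lex}, we may restrict to functions given lexicographically by a known number of affine functions. Let $\xi$ list their coefficients, and let $z$ list the coordinates of the universally quantified elements $g,h,c$. The maps $\alpha_\epsilon$ and $\omega_\epsilon$ are given by integer matrices, so solvability is expressed by a sentence of the form in Lemma~\ref{l:re}. This sentence, like the sentence axiomatizing $G$-chains, can be computed from the input.
\end{proof}

Recall that a \emph{limit group} is a finitely generated group each of whose finite subsets is mapped injectively by some homomorphism to a free group.

\begin{Corollary}\label{c:limit}
Let $G$ be a limit group, the fundamental group of a closed surface other than the projective plane, a Baumslag--Solitar group, or a group $\Z^n\rtimes\Z$. Then the extension problem for $G$ is decidable, and so is the word problem for the $\ell$-group defined by any finite presentation of $G$.
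\end{Corollary}
\begin{proof}
By $(\dagger)$, it suffices to show that $G$ is tame. Theorem~\ref{t:decidable}(b) covers the last two families and the finitely generated free and free abelian groups. The remaining surface groups are amalgams of two free groups over a cyclic subgroup, so part (a) applies. For limit groups, we use the hierarchy of Kharlampovich--Myasnikov and Sela, as presented in~\cite[Section~1]{BH07}. Each limit group has a finite height. Those of height zero are free products of finitely many free abelian groups and surface groups. Those of positive height are fundamental groups of finite graphs of limit groups of smaller height, with trivial or infinite cyclic edge groups. So part (a) applies inductively.
\end{proof}

\section{Right-angled Artin groups and partially commutative $\ell$-groups}\label{s:raag}

We now consider the groups $A(\Gamma)$ and the $\ell$-groups $L(\Gamma)$ defined in the introduction. Every $A(\Gamma)$ admits a two-sided order~\cite{DT92}, so $(\dagger)$ and Lemma~\ref{l:basic} apply.

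\begin{Theorem}\label{t:main}
The following are equivalent for a finite simple graph $\Gamma$:
\begin{itemize}
\item[\rm (1)] $\Gamma$ is chordal;
\item[\rm (2)] $A(\Gamma)$ is tame;
\item[\rm (3)] the extension problem for $A(\Gamma)$ is decidable;
\item[\rm (4)] the word problem for $L(\Gamma)$ is decidable.
\end{itemize}
One algorithm serves for all chordal graphs. If $\Gamma$ is not chordal, there is a fixed finite $T\subseteq A(\Gamma)$ such that it is undecidable, given $g\in A(\Gamma)$, whether $T\cup\{g\}$ extends to a right order.
\end{Theorem}

The main task is to prove undecidability for cycles. In both constructions below, a terminating computation gives a product of prescribed elements that equals $e$. This product first performs the computation and then undoes its traces, and the elements used in both phases must be positive in a single right order. We arrange this with the Klein bottle group
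\[
K=\langle\zeta,\eta\mid\eta\zeta\eta^{-1}=\zeta^{-1}\rangle.
\]
Its elements are uniquely of the form $\zeta^i\eta^j$, and $\eta^2$ is central. We fix the right order of $K$ in which $\zeta^i\eta^j$ is positive if $j>0$, or if $j=0$ and $i>0$. Thus $\zeta$ and $\eta$ are positive, and so is the conjugate of $\zeta^{-1}$ by $\eta$. We write $S^*$ for the submonoid generated by a subset $S$ of a group.

\begin{Proposition}\label{p:square}
The last assertion of Theorem~\ref{t:main} holds for the cycle of length four.
\end{Proposition}
\begin{proof}
By~\cite{BG12}, there is a finitely presented group $Q=\langle X\mid R\rangle$ that has a two-sided order and an undecidable word problem. Let $F$ be the free group on $X\cup\{y,z\}$, where $y,z$ are new letters. The group $A(\Gamma)$ is the direct square of the free group of rank two. It maps onto $\Z^2$ with kernel the direct square of a free group of countably infinite rank, and $F\times F$ is a retract of this kernel. By Lemma~\ref{l:basic}(c), we may work in $F\times F$.

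Let $B$ consist of the pairs $(x,x)^{\pm1}$ for $x\in X$ and $(r,e)^{\pm1}$ for $r\in R$. Put $\hat y=(y,y)$ and
\begin{align*}
T_0&=\{(z^{-1},z^{-2})\}\cup\{(uz,v),\ (z^2,v^{-1}zv)\mid(u,v)\in B\},\\
T&=T_0\cup\{\hat y,\ \hat y^{-1}(z^{-1},e)\hat y\}.
\end{align*}
For a group word $w$ over $X$, let $g_w=\hat y^{-1}(w^{-1},e)$. We show that $T\cup\{g_w\}$ extends to a right order if and only if $w\ne e$ in $Q$.

For $(u,v)\in B$ and $k\ge0$, direct calculation gives
\[
(z^k,e)\,(z^{-1},z^{-2})^k\,(uz,v)\,(z^2,v^{-1}zv)^{2k}=(u,v)\,(z^{4k+1},e).
\]
By induction on the length of a product, for each $b\in B^*$ there is a $k\ge0$ with $b\,(z^k,e)\in T_0^*$. If $w=e$ in $Q$, then $w$ is a product of conjugates of relators and their inverses, so $(w,e)\in B^*$. Hence $(wz^k,e)\in T_0^*$ for some $k\ge0$. The product
\[
(wz^k,e)\cdot\hat y\cdot\bigl(\hat y^{-1}(z^{-1},e)\hat y\bigr)^k\cdot g_w
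\]
is the identity, so $T\cup\{g_w\}$ lies in no right order.

Suppose that $w\ne e$ in $Q$. Let $\pi\colon F\to Q\times\Z$ send each $x\in X$ to its image in $Q$, send $y$ to a generator of $\Z$, and send $z$ to the identity. Choose a two-sided order of $Q\times\Z$ in which $\pi(w)$ is positive. Then $Q\times\Z$ is an $(F\times F)$-chain under
\[
q\,(u,v)=\pi(u)^{-1}q\,\pi(v),
\]
and $e\,g_w=\pi(w)>e$. The stabilizer of $e$ is $M=\{(u,v)\mid\pi(u)=\pi(v)\}$, which contains $T$. By Lemma~\ref{l:basic}(a), it suffices to extend $T$ to a right order of $M$.

Map $F$ to $K$ by $x\mapsto e$ for $x\in X$, $y\mapsto\eta$, and $z\mapsto\zeta$. For $(u,v)\in M$, the images of $u$ and $v$ have the form $\zeta^i\eta^l$ and $\zeta^j\eta^l$ with the same $l$. Put $\chi(u,v)=\zeta^{i-j}\eta^l$. Since $\zeta^i\eta^l\zeta^{i'}\eta^{l'}=\zeta^{i+(-1)^li'}\eta^{l+l'}$, the map $\chi\colon M\to K$ is a homomorphism. It sends $\hat y$ to $\eta$ and every other element of $T$ to $\zeta$. So Lemma~\ref{l:basic}(b) applies to the action of $M$ on $K$ through $\chi$.
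\end{proof}

For longer cycles, we encode a machine directly. A \emph{rule} is a partial map of $\Z$ of the form
\[
pk+r\longmapsto qk+r'\qquad(k\in\Z),
\]
where $p,q,r,r'$ are integers with $0\le r<p$ and $0\le r'<q$.

By Minsky's theorem~\cite[Chapter~14]{Min67}, there is a deterministic two-counter machine for which it is undecidable whether a given configuration leads to the halting state with both counters empty. Let its states be $0,\dots,N-1$, where $0$ is the halting state, and encode state $j$ with counter values $u,v$ as $2^u3^vN+j$. Consider an instruction at state $j$ for the counter belonging to $\rho\in\{2,3\}$. An increment followed by a jump to $j'$ becomes the rule $Nk+j\mapsto\rho Nk+j'$. An instruction that decrements and jumps to $j'$ if possible, and otherwise jumps to $j''$, becomes the rules
\[
\rho Nk+j\mapsto Nk+j',\qquad\rho Nk+iN+j\mapsto\rho Nk+iN+j''\quad(0<i<\rho).
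\]
We obtain rules $p_ik+r_i\mapsto q_ik+r'_i$, for $1\le i\le\mu$, with pairwise disjoint domains. Their union is a partial map $\theta$ of $\Z$ that is undefined at $N$. Put
\[
E=\{n\in\Z\mid\theta^j(n)=N\text{ for some }j\ge0\}.
\]
Then $E\cap\N$ is not recursive.

Next we extend the rules to order-preserving bijections without connecting $N$ to any further integers. Put $\beta_{2i-1}=p_i$ and $\beta_{2i}=q_i$ for $1\le i\le\mu$, and put $\beta_s=1$ for all other $s\in\Z$.

\begin{Lemma}\label{l:generic}
There are a set $\Lambda\subseteq\R$ with $\Z\subseteq\Lambda=\Lambda+\Z$ and order-preserving bijections $f_s$ of $\Lambda$, for $s\in\Z$, such that:
\begin{itemize}
\item[\rm (a)] $f_s(x+\beta_s)=f_s(x)+\beta_{s+1}$ for all $s\in\Z$ and $x\in\Lambda$;
\item[\rm (b)] $f_{2i-1}(r_i)=r'_i$ for $1\le i\le\mu$, and $f_{-1}$ is the identity;
\item[\rm (c)] the orbit $W$ of $N$ under the group generated by the $f_s$ satisfies $W\cap\Z\subseteq E$.
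\end{itemize}
\end{Lemma}
\begin{proof}
For $s<0$ and $s>2\mu$, let $f_s$ be the identity. We build $\Lambda$ and the other maps in stages. At each stage, $\Lambda$ is a finite union of cosets of $\Z$, and $f_s$ is a strictly increasing partial map of $\Lambda$ that is defined on a union of cosets of $\beta_s\Z$ and satisfies (a) there. Initially, $\Lambda=\Z$, the map $f_{2i-1}$ is the $i$th rule, and $f_0,f_2,\dots,f_{2\mu}$ are empty.

Suppose that $f_s$ is undefined at $x\in\Lambda$. Let $x^-<x<x^+$ be the nearest points of its domain, and choose $x'\in\R\setminus\Lambda$ with $f_s(x^-)<x'<f_s(x^+)$. If the domain is empty, choose any $x'\notin\Lambda$. Add the coset $D=x'+\Z$ to $\Lambda$ and put $f_s(x+k\beta_s)=x'+k\beta_{s+1}$ for $k\in\Z$. Each gap of the old domain receives at most one new point, so $f_s$ remains strictly increasing. Call $x+\Z$ the \emph{parent} of $D$, and call $f_s$ the \emph{label} of $D$. In the same way, we can extend $f_s^{-1}$ to a given point, creating a coset with label $f_s^{-1}$. Finitely many steps make all the maps $f_s^{\pm1}$ defined on the present $\Lambda$. Repeating this and taking unions gives bijections satisfying (a) and (b).

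The cosets of $\Z$ in $\Lambda$ form a tree with root $\Z$. For $0\le s\le2\mu$, an application of $f_s^{\pm1}$ to a point is of one of three kinds: it applies a rule or its inverse within $\Z$; it moves from a parent to a child and is the label of that child; or it moves from a child to its parent and is the inverse of the label.

Let $n\in W\cap\Z$, and take a shortest word in these maps that carries $N$ to $n$. If the trajectory left $\Z$, then at a point of greatest depth in the tree, a label would be followed immediately by its inverse, contradicting minimality. So $n$ is reached from $N$ using only rules and their inverses. The set $E$ contains $N$ and is closed under preimages of $\theta$. It is also closed under $\theta$, since $\theta$ is undefined at $N$. Hence $n\in E$.
\end{proof}

\begin{Proposition}\label{p:cycles}
The last assertion of Theorem~\ref{t:main} holds for every cycle of length at least five.
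\end{Proposition}
\begin{proof}
Let the vertices of $\Gamma$, in cyclic order, be $a,b_1,\dots,b_m,c,d,t$, where $m\ge1$. For $s,n\in\Z$ and $1\le l\le m$, define
\[
a_s=d^sad^{-s-1},\qquad b_{l,s}=d^sb_ld^{-s},\qquad b_{m+1,s}=c^{\beta_s},\qquad t_n=c^ntc^{-n}.
\]
The defining relations of $A(\Gamma)$ give
\begin{equation}\label{e:relations}
b_{l,s}\,b_{l+1,s}=b_{l+1,s}\,b_{l,s},\qquad b_{1,s}\,a_s=a_s\,b_{1,s+1},\qquad a_s\,t=t\,a_s.
\end{equation}
Let $T_0$ consist of the following elements, where $1\le i\le\mu$, $1\le l\le m$, and $s=2i-1$:
\begin{gather*}
u_{i,l}=c^{r_i}\,b_{l+1,s}\,b_{l,s}^{-1}\,c^{-r_i},\qquad
v_i=c^{r_i}\,a_s\,c^{-r'_i},\\
w_{i,l}=c^{r'_i}\,b_{l,s+1}\,b_{l+1,s+1}^{-1}\,c^{-r'_i}.
\end{gather*}
Put $y=a_{-1}$ and
\[
T=T_0\cup\{t_Ny^{-1}\}\cup\{yh^{-1}y^{-1}\mid h\in T_0\},\qquad g_n=y\,t_n^{-1}.
\]
Since $E\cap\N$ is not recursive, the following two claims prove the proposition.

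\medskip\noindent
{\bf Claim 1.} If $n\in E\cap\N$, then $T\cup\{g_n\}$ does not extend to a right order.

\medskip\noindent
\emph{Proof.} Let $k\ge0$ and $s=2i-1$. The first relation in~\eqref{e:relations} gives
\[
u_{i,m}^k\cdots u_{i,1}^k=c^{p_ik+r_i}\,b_{1,s}^{-k}\,c^{-r_i},\qquad
w_{i,1}^k\cdots w_{i,m}^k=c^{r'_i}\,b_{1,s+1}^k\,c^{-q_ik-r'_i},
\]
and the second then gives
\[
u_{i,m}^k\cdots u_{i,1}^k\;v_i\;w_{i,1}^k\cdots w_{i,m}^k=c^{p_ik+r_i}\,a_s\,c^{-(q_ik+r'_i)}.
\]
A rule applied to a non-negative integer has $k\ge0$ and produces a non-negative integer. Multiplying these identities along $n,\theta(n),\dots,N$, we obtain $h=c^nfc^{-N}\in T_0^*$, where $f$ is a product of elements $a_s$. Since $f$ commutes with $t$, we have $ht_Nh^{-1}=t_n$. Hence
\[
h\cdot t_Ny^{-1}\cdot yh^{-1}y^{-1}\cdot g_n=e,
\]
and the left-hand side is a non-empty product of elements of $T\cup\{g_n\}$.\qed

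\medskip\noindent
{\bf Claim 2.} If $n\in\N\setminus E$, then $T\cup\{g_n\}$ extends to a right order.

\medskip\noindent
\emph{Proof.} Take $\Lambda$, $f_s$, and $W$ from Lemma~\ref{l:generic}. For $x\in\Lambda$, define elements of $K$ by
\[
\gamma_s(x)=\begin{cases}\eta&\text{if }s=-1,\\ \zeta^{\,1-2m(-1)^s\lfloor x/\beta_s\rfloor}&\text{otherwise,}\end{cases}
\qquad
\tau(x)=\begin{cases}\eta^2&\text{if }x\in W,\\ e&\text{otherwise.}\end{cases}
\]
Let the generators act on the chain $\Z\times\Lambda\times K$ by the order-preserving bijections
\begin{align*}
(s,x,\kappa)\,a&=(s+1,\ f_s(x),\ \kappa\gamma_s(x)),\\
(s,x,\kappa)\,b_l&=(s,\ x+\beta_s,\ \kappa\zeta^{(-1)^s(m+1-l)}),\\
(s,x,\kappa)\,c&=(s,\ x+1,\ \kappa),\\
(s,x,\kappa)\,d&=(s+1,\ x,\ \kappa),\\
(s,x,\kappa)\,t&=(s,\ x,\ \kappa\tau(x)).
\end{align*}
We check the defining relations. The maps $b_1,\dots,b_m,c$ commute pairwise, and $d$ commutes with $c$ and $t$. The maps $t$ and $a$ commute because $\tau(x)$ is central and $\tau(f_s(x))=\tau(x)$. By Lemma~\ref{l:generic}(a), the maps $b_1$ and $a$ commute provided that
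\[
\zeta^{(-1)^sm}\,\gamma_s(x+\beta_s)=\gamma_s(x)\,\zeta^{-(-1)^sm}.
\]
For $s=-1$, this reads $\zeta^{-m}\eta=\eta\zeta^m$. For $s\ne-1$, it follows from $\gamma_s(x+\beta_s)=\gamma_s(x)\zeta^{-2m(-1)^s}$. So we have an $A(\Gamma)$-chain.

Let $H$ be the stabilizer of $(0,0)$ in the induced action on $\Z\times\Lambda$. There is a homomorphism $\chi\colon H\to K$ such that $(0,0,\kappa)h=(0,0,\kappa\chi(h))$. For $1\le l\le m+1$, we have
\begin{align*}
(0,x,\kappa)\,a_s&=(0,\ f_s(x),\ \kappa\gamma_s(x)),\\
(0,x,\kappa)\,b_{l,s}&=(0,\ x+\beta_s,\ \kappa\zeta^{(-1)^s(m+1-l)}).
\end{align*}
Since $2i-1$ is odd, $u_{i,l}$ and $w_{i,l}$ lie in $H$ and have image $\zeta$. The same holds for $v_i$, because $f_{2i-1}(r_i)=r_i'$ and $\lfloor r_i/p_i\rfloor=0$. Also $y,t_N,t_n\in H$, with $\chi(y)=\eta$ and $\chi(t_N)=\eta^2$. Finally, $\chi(t_n)=e$, since $n\notin W$ by Lemma~\ref{l:generic}(c). Therefore
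\[
\chi(t_Ny^{-1})=\chi(g_n)=\eta,\qquad\chi(yh^{-1}y^{-1})=\eta\zeta^{-1}\eta^{-1}=\zeta\quad(h\in T_0).
\]
Every element of $T\cup\{g_n\}$ thus moves $(0,0,e)$ upwards, and Lemma~\ref{l:basic}(b) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
For (1) $\Rightarrow$ (2), we show by induction on the number of vertices that $A(\Gamma)$ is the fundamental group of a finite tree of free abelian groups generated by cliques, with every clique of $\Gamma$ contained in some vertex group. For the empty graph, take one trivial vertex group. A non-empty chordal graph has a vertex $x$ whose neighbours form a (possibly empty) clique $Y$~\cite{Dir61}. Then
\[
A(\Gamma)=A(\Gamma-x)*_{A(Y)}A(Y\cup\{x\}).
\]
So we attach a new vertex with group $A(Y\cup\{x\})$ to a vertex of the tree for $\Gamma-x$ whose group contains $Y$. This construction is effective, and Theorem~\ref{t:decidable}(b) gives both (2) and the uniform algorithm.

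The implication (2) $\Rightarrow$ (3) follows from Lemma~\ref{l:basic}(b), and (3) $\Leftrightarrow$ (4) follows from $(\dagger)$. Finally, suppose that $\Gamma$ has an induced cycle $\Gamma'$ of length at least four. Sending the other vertices to $e$ retracts $A(\Gamma)$ onto $A(\Gamma')$. The last assertion, and with it (3) $\Rightarrow$ (1), now follows from Propositions~\ref{p:square} and~\ref{p:cycles} and Lemma~\ref{l:basic}(c).
\end{proof}

Taking the join of the elements of $T$ and applying $(\dagger)$, we obtain:

\begin{Corollary}
If $\Gamma$ is not chordal, then there is a fixed $u\in L(\Gamma)$ such that it is undecidable, given a group term $g$, whether $e\le u\lor g$ holds in $L(\Gamma)$.
\end{Corollary}

We close with some remarks on the limits of these results. In Theorem~\ref{t:decidable}(a), the edge groups cannot be allowed to be free of rank two. Indeed, the group of the cycle of length four is an amalgam, over such a subgroup, of two copies of the tame group of the path with three vertices. We do not know whether the theorem extends to arbitrary hierarchies with ample free abelian edge groups, or whether the extension problem is decidable for all right-orderable hyperbolic groups. Finally, our algorithms run two enumerations in parallel and give no explicit complexity bound. In particular, we leave open whether the extension problem for surface groups belongs to NP, as it does for free groups.

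\begin{thebibliography}{99}

\bibitem{Bar02} A.~Barvinok, \emph{A Course in Convexity}, Graduate Studies in Mathematics 54, American Mathematical Society, 2002.

\bibitem{BG09} V.~V. Bludov and A.~M.~W. Glass, Word problems, embeddings, and free products of right-ordered groups with amalgamated subgroup, \emph{Proc. London Math. Soc.} 99 (2009), 585--608.

\bibitem{BG12} V.~V. Bludov and A.~M.~W. Glass, A finitely presented orderable group with insoluble word problem, \emph{Bull. London Math. Soc.} 44 (2012), 85--98.

\bibitem{BCM24} C.~Bodart, L.~Ciobanu, and G.~Metcalfe, Ordering groups and the Identity Problem, arXiv:2411.15639.

\bibitem{BH07} M.~R. Bridson and J.~Howie, Normalisers in limit groups, \emph{Math. Ann.} 337 (2007), 385--394; arXiv:math/0505506.

\bibitem{Chi11} I.~M. Chiswell, Right orderability and graphs of groups, \emph{J. Group Theory} 14 (2011), 589--601.

\bibitem{CS09} A.~Clay and L.~H. Smith, Corrigendum to ``On ordering free groups'', \emph{J. Symbolic Comput.} 44 (2009), 1529--1532.

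\bibitem{CM19} A.~Colacito and G.~Metcalfe, Ordering groups and validity in lattice-ordered groups, \emph{J. Pure Appl. Algebra} 223 (2019), 5163--5175; arXiv:1809.02574.

\bibitem{Con72} J.~H. Conway, Unpredictable iterations, in \emph{Proceedings of the 1972 Number Theory Conference}, University of Colorado, Boulder, 1972, 49--52.

\bibitem{Dir61} G.~A. Dirac, On rigid circuit graphs, \emph{Abh. Math. Sem. Univ. Hamburg} 25 (1961), 71--76.

\bibitem{DT92} G.~Duchamp and J.-Y. Thibon, Simple orderings for free partially commutative groups, \emph{Internat. J. Algebra Comput.} 2 (1992), 351--355.

\bibitem{GG83} A.~M.~W. Glass and Y.~Gurevich, The word problem for lattice-ordered groups, \emph{Trans. Amer. Math. Soc.} 280 (1983), 127--138.

\bibitem{HM79} W.~C. Holland and S.~H. McCleary, Solvability of the word problem in free lattice-ordered groups, \emph{Houston J. Math.} 5 (1979), 99--105.

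\bibitem{KWM05} I.~Kapovich, R.~Weidmann, and A.~Myasnikov, Foldings, graphs of groups and the membership problem, \emph{Internat. J. Algebra Comput.} 15 (2005), 95--128.

\bibitem{Kaz26} I.~Kazachkov, The membership problem for right-angled Artin groups and mapping class groups, arXiv:2611.37215.

\bibitem{LS08} M.~Lohrey and B.~Steinberg, The submonoid and rational subset membership problems for graph groups, \emph{J. Algebra} 320 (2008), 728--755.

\bibitem{MS24} G.~Metcalfe and S.~Santschi, Equational theories of idempotent semifields, arXiv:2402.09876.

\bibitem{Mih58} K.~A. Mihailova, The occurrence problem for direct products of groups, \emph{Dokl. Akad. Nauk SSSR} 119 (1958), 1103--1105.

\bibitem{Min67} M.~L. Minsky, \emph{Computation: Finite and Infinite Machines}, Prentice-Hall, 1967.

\bibitem{Ser80} J.-P. Serre, \emph{Trees}, Springer, 1980.

\end{thebibliography}

\end{document}
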